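\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\Hb}{\overline H}
\newcommand{\U}{\mathcal U}

\begin{document}
\title[Classification of dust-like fractals]{Classification of Dust-like
Fractals beyond Integer Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80}
\keywords{bilipschitz equivalence, graph-directed sets, self-similar set,
positive polynomial}

\begin{abstract}
Xi and Xiong proved that dust-like graph-directed sets with a fixed ratio and
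an integer characteristic are all bilipschitz equivalent. We classify the
transitive systems of arbitrary characteristic, and show that rigidity holds
exactly when some power of the characteristic is an integer. We then allow
arbitrary, possibly incommensurable, ratios $x_1,\dots,x_n$ for self-similar
sets. A hypersurface and a monoid form a bilipschitz invariant. It is complete,
and can be tested by an algorithm, as soon as one of the two sets is tame, for
instance when its Laurent polynomial $1-\sum x_i$ is irreducible. An example
shows that tameness cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Two metric spaces are \emph{bilipschitz equivalent}, written $X\simeq Y$, if
some bijection between them changes distances by a bounded factor. Equivalent
spaces have the same Hausdorff dimension, and a class of fractals is
\emph{rigid} if the converse holds within it.

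Xi and Xiong \cite{XX} proved a rigidity theorem for graph-directed sets with
one ratio and integer characteristic, and asked what happens when the
characteristic is irrational. We answer this question. We then turn to
self-similar sets with incommensurable ratios, whose classification goes back
to Falconer and Marsh \cite{FM}.

\subsection{Graph-directed fractals with arbitrary characteristic}

Take a finite directed graph with adjacency matrix $A$. Attach to every edge
$e$ a similitude $S_e$, of ratio $r\in(0,1)$, of a compact metric space. The
graph-directed sets $K_i=\bigcup_{e:i\to j}S_e(K_j)$ of \cite{MW} are
\emph{dust-like} if these unions are disjoint. They have \emph{characteristic}
$\lambda>1$ if
\[
Av=\lambda v\quad\text{for some vector }v>0 .
\]
Let $\mathfrak A^r_\lambda$ be the class of all sets $K_i$ obtained in this
way. The graph need not be transitive. For an integer $m\ge2$, let $\Sigma_m^r$
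be the space of sequences on $m$ letters, at distance $r^k$ when their longest
common prefix has length $k$. The main theorem of \cite{XX} says that every set
in $\mathfrak A^r_m$ is equivalent to $\Sigma_m^r$.

Call a vertex $i$ \emph{final} if it can be reached from every vertex that it
reaches. For such $i$, let $I(K_i)$ be the additive group generated by the
numbers $\lambda^{-k}v_j$, taken over all paths of length $k\ge0$ from $i$ to
$j$. It is determined up to a positive factor.

\begin{thm}\label{t1}
Let $\{K_i\}$ and $\{K'_j\}$ be dust-like graph-directed sets with ratios
$r,r'$ and characteristics $\lambda,\lambda'$, and let $j$ be final.
\begin{enumerate}
\item If $i$ is final, then $K_i\simeq K'_j$ if and only if
\[
r^k=(r')^l,\qquad \lambda^k=(\lambda')^l,\qquad I(K_i)=c\,I(K'_j)
\]
for some integers $k,l\ge1$ and some $c>0$.
\item For any $i$, we have $K_i\simeq K'_j$ if and only if $K_t\simeq K'_j$ for
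every final vertex $t$ that can be reached from $i$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t2}
Suppose that $\mathfrak A_\lambda^r$ is not empty. If $\lambda^k=m$ is an
integer for some $k\ge1$, then all its members are equivalent to
$\Sigma_m^{r^k}$. Otherwise it contains infinitely many bilipschitz classes.
\end{thm}

\begin{remark}
If the component of a final vertex $i$ is aperiodic, then $I(K_i)$ is
proportional to an ideal of $\Z[1/\lambda]$. So when this ring is a principal
ideal domain, Theorem \ref{t1} gives rigidity among the members of
$\mathfrak A_\lambda^r$ whose final components are aperiodic.
\end{remark}

\begin{example}
Let $E_t=E_t/3\cup(E_t+t)/3\cup(E_t+2)/3$. Question 1 of \cite{XX} asks whether
$E_{6/7}\simeq E_{8/9}$. The answer is yes.

The set $X=7E_{6/7}\subset[0,7]$ satisfies $3(X+D)=X+(3D+\{0,6,14\})$. Cut the
digit set on the right at its gaps longer than $7$. Starting from $D=\{0\}$, we
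get six digit sets up to translation:
\begin{gather*}
\{0\},\quad\{0,6\},\quad\{0,4,10\},\quad\{0,6,12,14,18\},\\
D_5=\{0,4,10,16,18,22,24,28\},\quad D_5\cup\{34,36,40,42,46\}.
\end{gather*}
In the same way $9E_{8/9}$ gives $\{0\},\{0,8\},\{0,6,14\}$. Both systems are
dust-like and primitive, with ratio $1/3$. Their characteristic is the largest
root of $\lambda^3-3\lambda^2+1$. With $y=\lambda-1$, the eigenvectors are
$(1,y,y^2-1,2y,\lambda y,\lambda^2)$ and $(1,y,y^2-1)$. Both groups $I$ equal
$\Z[\lambda]$, so Theorem \ref{t1} applies.
\end{example}

\subsection{Bilipschitz equivalence of self-similar fractals}

A dust-like self-similar set is determined, up to equivalence, by its list of
ratios. Falconer and Marsh \cite{FM} found necessary conditions on two lists.
Xi \cite{Xi} gave a necessary and sufficient condition in terms of auxiliary
graph-directed sets, but it is not a finite test. Rao, Ruan and Wang
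\cite[Section 3]{Survey} posed the problem of finding an algorithm.

Checkable criteria are known for special lists. Rao, Ruan and Wang \cite{RRW}
treated lists of length two, homogeneous lists, and pairs of equal length with
multiplicatively independent entries; see also \cite{LRW}. Rao and Zhang
\cite{RZ} treated pairs of \emph{coplanar} lists, meaning that some
homomorphism from the positive reals to $\R$ sends all ratios of the list to
$1$. Xi and Xiong \cite{XX21} settled commensurable lists. For recent accounts,
and for the related problem of Lipschitz surjections, see \cite{RX,Gas}.

Theorem \ref{t1}(1) is the graph-directed counterpart of the ideal class
theorem of \cite{XXideal} for self-similar sets with commensurable ratios. The
same group is an invariant of shifts of finite type \cite{BMT}. The necessity
of $r^k=(r')^l$ is also contained in \cite{Gas}.

\subsection{An invariant for arbitrary ratios}

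Let $\bx=(x_1,\dots,x_n)$ with $n\ge2$ and $0<x_i<1$, and let $E$ be a
dust-like self-similar set with these ratios. Let $M$ and $\Gamma$ be the
multiplicative monoid and group that they generate. Let $\Gamma_\Q$ be the
group of rational powers of elements of $\Gamma$. It is a finite-dimensional
vector space over $\Q$, written multiplicatively, and
\[
C=\{g>0:g^k\in M\text{ for some }k\ge1\}
\]
is a pointed polyhedral cone in it. The letters $F,F_1$ always denote extreme
rays of $C$, with the apex $1$ removed.

\emph{Sums of ratios are formal from now on.} They lie in the group ring
$\Z[\Gamma_\Q]$, and we call the elements of $\Gamma_\Q$ monomials. For a set
$S$ of monomials, $\Z[S]$ and $\N[S]$ consist of the combinations with integer
and with nonnegative integer coefficients. Put $P=x_1+\dots+x_n$ and
\[
\Hb=\Big\{\chi:C\to[0,\infty)\ \text{multiplicative}:\ \chi(1)=1,\
\sum\nolimits_i\chi(x_i)=1\Big\}.
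\]
Let $H$ be the set of everywhere positive $\chi\in\Hb$. Its points correspond
to the self-similar measures on $E$ whose weights satisfy all multiplicative
relations among the ratios. Elements of $\Z[\Gamma_\Q]$ define functions on
$H$, and elements of $\Z[C]$ define functions on $\Hb$. Let $O$ be the ring of
functions on $H$ defined by $\Z[M]$.

\begin{definition}
A monoid $S$ with $M\subset S\subset C$ is \emph{admissible} if every $g\in S$
satisfies:
\begin{enumerate}
\item[(A1)] the function $g$ on $H$ belongs to $O$;
\item[(A2)] for every $F$ there is $t\in S\cap F$ with $gt\in M$.
\end{enumerate}
The monoid $M$ is admissible, and so is the product of two admissible monoids.
Hence there is a largest admissible monoid $S_\bx$.
\end{definition}

\begin{definition}
Let $J$ be the ideal of elements of $\Z[\Gamma]$ that vanish on $H$. The list
$\bx$ is \emph{tame} if $hJ\subset(1-P)\Z[\Gamma]$ for some $h\in\Z[M]$ that is
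positive on $\Hb$.
\end{definition}

Primes refer to a second list $\bx'$. The equality $H=H'$ includes $C=C'$.

\begin{thm}\label{t3}
If $E\simeq E'$, then $H=H'$ and $S_\bx=S_{\bx'}$. If at least one of
$\bx,\bx'$ is tame, the converse holds.
\end{thm}

\begin{proposition}\label{p1}
Each of the following conditions makes $\bx$ tame.
\begin{enumerate}
\item The Laurent polynomial $1-P$ is irreducible in $\Z[\Gamma]$.
\item For each face $\Phi$ of $C$, the ratios in $\Phi$ generate the group
$\Gamma\cap\operatorname{span}\Phi$.
\end{enumerate}
In particular, coplanar lists and commensurable lists are tame.
\end{proposition}

Thus Theorem \ref{t3} covers the lists treated in \cite{RRW,RZ,XX21}, and puts
no restriction on the second list. The invariant $H$ is closely related to the
directional growth function of \cite{RZ}. Our use of faces follows the work of
Marcus and Tuncel \cite{MT} on Markov chains and of Handelman \cite{Ha} on
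positive polynomials.

\begin{example}
For multiplicatively independent $x,y\in(0,1)$, the lists
\[
(x,y)\qquad\text{and}\qquad(x,\ x^3y,\ xy^2,\ xy^2,\ xy^2,\ y^4)
\]
give equivalent sets. Indeed
$1-P'=(1-x-y)\big(1+y(1+x+y+x^2-xy+y^2)\big)$, so $H=H'$. The monoid generated
by $x,y$ is admissible for both lists, so $S_\bx=S_{\bx'}$ by Proposition
\ref{p2} below.

It is conjectured in \cite[Section 3]{Survey} that a list equivalent to an
independent one consists of the ratios of a partition into cylinders. This pair
is a counterexample: after the cylinder of ratio $x$ is removed, only two
cylinders of ratio $xy^2$ remain.
\end{example}

One would like Theorem \ref{t3} to hold without tameness. It does not.

\begin{thm}\label{t4}
Let $x,y\in(0,1)$ be multiplicatively independent, and let $\bx,\bx'$ be the
lists with
\begin{align*}
P&=4y^3+y^6+x(1+2y+3y^2+y^3+y^5),\\
P'&=4y^3+y^6+x(1+y+4y^2+2y^3+y^5)+x^2(y+y^2).
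\end{align*}
Then $M=M'$ and $H=H'$, so $S_\bx=S_{\bx'}$. However, $E\not\simeq E'$.
\end{thm}

\subsection{Algorithm to test the equivalence}

Suppose $H=H'$, and let $G$ be the group generated by both lists. For each $F$
fix $z_F\in M\cap M'\cap F$, and put $O_F=O[1/z_F]$ and $O'_F=O'[1/z_F]$. Let
$\Delta_F$ be the group generated by the ratios of both lists that lie on $F$.
It has finite index in the cyclic group $G\cap\operatorname{span}F$.

\begin{proposition}\label{p2}
Suppose $H=H'$. The following are equivalent.
\begin{enumerate}
\item $S_\bx=S_{\bx'}$.
\item Some monoid is admissible for both lists.
\item There are groups
$\Delta_F\subset\Lambda_F\subset G\cap\operatorname{span}F$ such that, for all
$F,F_1$,
\begin{equation}\label{test}
\Lambda_F\subset O_F=O'_F,\qquad M\Lambda_F=M'\Lambda_F,\qquad
\Lambda_F\subset M\Lambda_{F_1}z_F^{\Z}.
\end{equation}
\end{enumerate}
If the ratios are given by their exponents in a basis of $G$, then $H=H'$ and
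{\rm(3)} can be tested by an algorithm.
\end{proposition}

This solves the algorithmic problem of \cite{Survey} whenever one list is tame.
For commensurable lists one may take $\Lambda_F=G$, and (3) becomes $O=O'$,
which is the criterion of \cite{XX21}.

\medskip

Section 2 collects the tools from metric geometry, matrices and positive
polynomials. Section 3 proves Theorems \ref{t1} and \ref{t2}. Section 4 proves
the two propositions and Theorems \ref{t3} and \ref{t4}. Section 5 states what
remains open.

\section{Preliminaries}

\subsection{Bilipschitz equivalence}

In this subsection the ratios $r_e$ may depend on the edge. Write $r_w$ for the
product of the ratios along a path $w$. A dust-like set $K_i$ is equivalent to
the space of infinite paths from $i$, where two paths with longest common
prefix $w$ are at distance $r_w$. We work with this model and write $[w]$ for
cylinders. Transitive graphs are assumed not to be a single cycle. A
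\emph{block} is a nonempty finite disjoint union of rescaled sets $K_i$, called
its \emph{summands}.

The three lemmas below are versions of known tools. For the first see
\cite{RRX,XXideal}, for the second \cite{CP,XiongXi}, and for the third
\cite{CP,FM,RRW}.

\begin{lemma}\label{match}
Let $(X_\alpha,X'_\alpha)$ be finitely many pairs of compact metric spaces,
each partitioned into finitely many compact summands. Some pairs, called
terminal, are equivalent. Every other pair has finite partitions
\[
X_\alpha=\bigsqcup\nolimits_e\varphi_e(X_{\beta(e)}),\qquad
X'_\alpha=\bigsqcup\nolimits_e\varphi'_e(X'_{\beta(e)}).
\]
Here each of $\varphi_e,\varphi'_e$ is injective, has its image in one summand,
and is a similitude of ratio $\rho_e<1$ on every summand. Then
$X_\alpha\simeq X'_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Each $\varphi_e$ is bilipschitz. In $\varphi_{e_1}\circ\dots\circ\varphi_{e_k}$,
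every map except $\varphi_{e_k}$ acts on a single summand. So the composition
multiplies distances by $\rho_{e_1}\cdots\rho_{e_k}$, up to a factor bounded
independently of $k$. The same holds for the maps $\varphi'_e$.

Every point has an address: either an infinite sequence $e_1e_2\cdots$, or a
finite sequence followed by a point of a terminal space. Match points with the
same address, using the given equivalences on terminal pairs. If two addresses
separate just after $e_1\cdots e_k$, the distance is comparable to
$\rho_{e_1}\cdots\rho_{e_k}$ in both spaces. Points in the same copy of a
terminal space are handled by its equivalence.
\end{proof}

\begin{lemma}\label{block}
In a transitive system, every block is equivalent to $K_1$. In particular this
holds for every nonempty clopen subset of any $K_i$.
\end{lemma}

\begin{proof}
The set $Z=K_1$ contains arbitrarily many disjoint cylinders ending at any
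given vertex. So a block is equivalent to a clopen set $Z'\subset Z$. This set
contains $\varphi(Z)$, where $\varphi$ prefixes a loop of ratio $\rho<1$. Put
$D=\bigcup_{k\ge0}\varphi^k(Z\setminus Z')$. The map equal to $\varphi$ on $D$
and to the identity elsewhere is a bijection $Z\to Z'$. If
$\xi\in\varphi^k(Z\setminus Z')$ and $\eta\notin D$, then $d(\xi,\eta)$ and
$d(\varphi\xi,\eta)$ are at least a constant times $\rho^k$, while
$d(\xi,\varphi\xi)\le\rho^k$. So these two distances are comparable, and the
map is bilipschitz.
\end{proof}

For a transitive system of dimension $s$ there is a vector $v>0$ with
$v_i=\sum_{e:i\to j}r_e^sv_j$ \cite{MW}. It defines a measure by
$\mu[w]=r_w^sv_j$, where $w$ ends at $j$.

\begin{lemma}\label{linear}
Let $f:K\to K'$ be a bilipschitz bijection between sets of transitive systems.
Let $w^*$ be the longest path with $f[w]\subset[w^*]$. There are an integer
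$N$, a path $w_0$ and $c>0$ such that, for all $w$ extending $w_0$:
\begin{enumerate}
\item $f[w]$ is a union of cylinders $[w^*z]$ with $|z|=N$;
\item $\mu'(f[w])=c\,\mu[w]$;
\item $r'_{w^*}/r_w$ belongs to a fixed finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
The two dimensions agree. The diameter $r'_{w^*}$ of $f[w]$ is comparable to
$r_w$, and $f[w]$ is at distance at least a constant times $r_w$ from its
complement. This gives (1) for all $w$. It also shows that $(we)^*$ extends
$w^*$ by boundedly many edges.

Therefore $D(w)=\mu'(f[w])/\mu[w]$ is bounded, and $D(we)/D(w)$ takes finitely
many values. Choose $\varepsilon>0$ so that none of these lies in
$(1,1+\varepsilon]$, and choose $w_0$ with $(1+\varepsilon)D(w_0)>\sup D$. Then
$D(w_0e)\le D(w_0)$ for all $e$. But $D(w_0)$ is an average of these numbers
with positive weights, so equality holds. Induction gives (2), and (3) follows
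from (1) and (2).
\end{proof}

\subsection{Non-negative matrices}

Let $i$ be a final vertex of a system with characteristic $\lambda$, and let
$d$ be the period of its component. The restriction $B$ of $A^d$ to the cyclic
class of $i$ is primitive. Let $L$ be the group generated by the $v_j$ with $j$
in this class. Every generator of $I(K_i)$ is a sum of generators given by
longer paths, so
\begin{equation}\label{module}
I(K_i)=\bigcup\nolimits_{N\ge0}\lambda^{-dN}L .
\end{equation}
The union is increasing. Hence $\lambda^dI(K_i)=I(K_i)$, and the group is
unchanged when we pass to $B$ or its powers.

We use the Perron--Frobenius theorem in the following form. If $B$ is primitive
with Perron eigenvector $v$ and eigenvalue greater than $1$, and $z$ is a row
vector with $zv>0$, then all entries of $zB^N$ tend to $+\infty$.

\subsection{The hypersurface $H$}

For a positive character $\chi$ of $\Gamma_\Q$, the function
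$\tau\mapsto\sum_i\chi(x_i)x_i^\tau$ has negative derivative and takes the
value $1$ exactly once. So $H$ is a connected real analytic hypersurface in the
space of positive characters.

Any $\chi\in\Hb$ is positive exactly on a face $\Phi$ of $C$. Take a positive
character $\chi_0$ that agrees with $\chi$ on $\Phi$, and a homomorphism
$\ell:\Gamma_\Q\to\R$ that is zero on $\Phi$ and positive on $C\setminus\Phi$.
Define $\tau(t)$ by requiring that
\begin{equation}\label{path}
\chi_t(g)=\chi_0(g)\,e^{-t\ell(g)}g^{\tau(t)}
\end{equation}
lie in $H$. As $t\to\infty$ we have $\tau(t)\to0$, and $\chi_t\to\chi$ on $C$.
Thus $H$ is dense in the compact set $\Hb$.

Each $F$ has a point $\chi_F\in\Hb$ that is positive exactly on $F\cup\{1\}$.
It is given there by $g\mapsto g^\sigma$, where $\sigma\ge0$ makes the numbers
$x_i^\sigma$ with $x_i\in F$ add up to $1$. Consequently, \emph{an element of
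$\N[C]$ that is positive on $\Hb$ has a monomial in $F\cup\{1\}$ for every
$F$.}

\begin{lemma}\label{prime}
Let $G\subset\Gamma_\Q$ be a finitely generated group containing $\Gamma$. The
ideal of $\Z[G]$ vanishing on $H$ is generated by an irreducible factor $Q$ of
$1-P$.
\end{lemma}

\begin{proof}
The ideal is prime, since $H$ is connected and analytic. So it contains an
irreducible factor $Q$ of $1-P$. The quotient by this ideal has characteristic
zero and transcendence degree at least $\dim H=\operatorname{rank}G-1$. No
proper quotient of the domain $\Z[G]/(Q)$ has both properties.
\end{proof}

\subsection{Positive polynomials}

Write $a\equiv b$ for congruence modulo $1-P$ in $\Z[\Gamma_\Q]$, and
$a\equiv'b$ for congruence modulo $1-P'$. An element $a=\sum_k g_k$ of
$\N[\Gamma_\Q]$ describes the block $aE=\bigsqcup_k g_kE$. Replacing $g$ by
$gP$ splits one summand into its cylinders of the first level.

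For $\delta>0$, define a linear map $T_\delta$ by $T_\delta g=g$ if
$g\le\delta$, and $T_\delta g=\sum_iT_\delta(gx_i)$ otherwise. Then
$T_\delta a\equiv a$ and $T_\delta(ga)=gT_{\delta/g}a$. Also
$T_\delta1=\sum_{w\in W_\delta}x_w$, where $W_\delta$ is the set of words that
are minimal with $x_w\le\delta$.

\begin{lemma}\label{refine}
If $a\equiv b$ and all monomials of $a$ and $b$ exceed $\delta$, then
$T_\delta a=T_\delta b$.
\end{lemma}

\begin{proof}
Write $a-b=(1-P)q$. If $q\ne0$, its smallest monomial times $\min x_i$ is a
monomial of $a-b$. So all monomials $g$ of $q$ exceed $\delta$, and
$T_\delta(g(1-P))=0$ for each of them.
\end{proof}

\begin{lemma}\label{polya}
\begin{enumerate}
\item If $h\in\Z[M]$ is positive on $\Hb$, then $h$ is congruent to an element
of $\N[M]$ without constant term.
\item If $m_F\in M\cap(F\cup\{1\})$ for each $F$, then
$1\equiv\sum_Fm_Fb_F$ for some $b_F\in\Z[M]$.
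\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift $h$ to $\tilde h\in\Z[X_1,\dots,X_n]$. Let $q_1,\dots,q_k$ generate
the kernel of $\Z[X]\to\Z[M]$. Their common zero set in the standard simplex is
$\Hb$. So $\tilde h+K\sum q_j^2$ is positive on the simplex for a large integer
$K$. Make it homogeneous of positive degree by inserting powers of $\sum X_i$.
P\'olya's theorem \cite[Theorem 56]{HLP} says that a form positive on the
simplex has nonnegative coefficients after multiplication by a large power of
$\sum X_i$. Now substitute $x_i$ for $X_i$.

(2) We may assume that no $m_F$ is $1$. The $m_F$ then generate the cone $C$,
so each $x_i$ has a power that is a product of them. Hence for large $N$ every
monomial of $P^N$ lies in some $m_FM$, and $1\equiv P^N$.
\end{proof}

\section{Graph-directed fractals with arbitrary characteristic}

\subsection{Proof of Theorem \ref{t1}(1)}

Suppose that $f:K_i\to K'_j$ is a bilipschitz bijection. Lemma \ref{linear}(3),
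applied to paths of growing length, gives $r^k=(r')^l$. Equality of dimensions
then gives $\lambda^k=(\lambda')^l$. Every nonempty clopen subset of $K_i$
contains the cylinder of a loop at $i$. By \eqref{module}, the measures of its
clopen subsets therefore generate $I(K_i)$. The same holds in $K'_j$, so Lemma
\ref{linear}(2) shows that the two groups are proportional.

Conversely, pass to powers and cyclic classes, and rescale $v'$. We may then
assume that $A,A'$ are primitive, $r=r'$, $\lambda=\lambda'$, and that both
groups equal $I$. Consider the pairs $(a,b)$ of nonnegative integer row vectors
with $av=bv'$. They form a monoid, which is finitely generated by Gordan's
lemma. It is not zero, because $\lambda^Nv_i=bv'$ has a nonnegative solution
$b$ for large $N$. Each nonzero generator $(a,b)$ gives a pair of blocks, with
$a_t$ copies of $K_t$ and $b_t$ copies of $K'_t$.

Fix such a pair, and let $\alpha_k$ and $\beta_l$ be the measures of the
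summands of its two blocks. Since $I$ is a dense subgroup of $\R$, there are
positive $m_{kl}\in I$ with
\[
\sum\nolimits_lm_{kl}=\alpha_k,\qquad\sum\nolimits_km_{kl}=\beta_l .
\]
Let the $k$th summand be $K_t$, and let $e_t$ be the corresponding unit row
vector. For some $N$, write $m_{kl}=\lambda^{-N}z_{kl}v$ with integer vectors
$z_{kl}$. We can arrange $\sum_lz_{kl}=e_tA^N$ by defining one of these vectors
as a difference. Increasing $N$ multiplies them by powers of $A$ and makes them
positive.

So the cylinders of level $N$ in the $k$th summand can be sorted into groups of
measures $m_{kl}$. Do the same in the second block, with the same $N\ge1$. The
two groups with index $(k,l)$ form an element of our monoid, scaled by $r^N$.
They split further into scaled generators, and each of these lies in one
summand on either side. By Lemma \ref{match} the two blocks are equivalent, and
Lemma \ref{block} gives $K_i\simeq K'_j$. \qed

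\subsection{Proof of Theorem \ref{t1}(2)}

If $t$ can be reached from $i$, then $K_i$ has a clopen subset similar to
$K_t$. So necessity follows from Lemma \ref{block}.

For sufficiency, keep only the vertices that can be reached from $i$. Let $T$
be the set of non-final vertices, and let $Z=K_{t_0}$ for a final vertex $t_0$.
Every vertex reaches a final one, so $A_T^pv_T<\lambda^pv_T$ for some $p$, where
the subscript denotes restriction to $T$. Hence there are $o(\lambda^k)$ paths
of length $k$ inside $T$. The number of loops of length $k$ at $t_0$ is
comparable to $\lambda^k$ when $k$ is a large multiple of the period. Fix such
a $k\ge p$ for which the loops are more numerous.

For $t\in T$, the set $K_t$ consists of $n_t$ copies of sets $K_{t'}$ with
$t'\in T$, scaled by $r^k$, and a nonempty block $Y_t$ of final sets. By the
hypothesis and Lemma \ref{block}, $Y_t\simeq Z$. Similarly, $Z$ consists of
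$n_t$ copies of itself scaled by $r^k$, and a nonempty clopen set
$Y'_t\simeq Z$. Apply Lemma \ref{match} to the pairs $(K_t,Z)$ and the terminal
pairs $(r^{-k}Y_t,r^{-k}Y'_t)$. \qed

\subsection{Proof of Theorem \ref{t2}}

Suppose $\lambda^k=m$. For a final vertex $i$, the primitive matrix $B^k$ has
the integer Perron eigenvalue $m^d$. So $L$ is cyclic, and $I(K_i)$ is
proportional to $\Z[1/m]=I(\Sigma_m^{r^k})$. Both parts of Theorem \ref{t1} now
give the claim.

Otherwise, take $B$ and $L$ for some final vertex. Then $\nu=\lambda^d$ is an
irrational algebraic integer. Let $(v_1,\dots,v_q)$ be the Perron vector of
$B$, with $v_1=1$. Then $L$ is a lattice in $\Q(\nu)$ with $1\in L$ and
$\nu L\subset L$.

Let $p$ be a large prime, so that $L\subset R_p=\Z_{(p)}[\nu]$ and $p$ does not
divide the norm of $\nu$. Then $\nu$ is a unit of $R_p$ and acts invertibly on
$L/pL$. So $\nu^{D_0}=1+p\,zv$ for some $D_0\ge1$ and some integer vector $z$,
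with $zv>0$. For a multiple $D$ of $D_0$,
\[
\nu^D=1+p\,z(1+B^{D_0}+\dots+B^{D-D_0})v,\qquad \nu^Dpv=B^Dpv .
\]
When $D$ is large, these equations give a positive integer matrix with
eigenvalue $\nu^D$ and eigenvector $(1,pv_1,\dots,pv_q)$. To make its first
column positive, trade one copy of $pv_1$ for $p$ copies of $1$ in each
equation of the second kind. Subdivide each edge of its graph into $dD$ edges
of ratio $r$. This gives a member of $\mathfrak A^r_\lambda$ with group
\[
I_p=\bigcup\nolimits_N\nu^{-DN}(\Z+pL).
\]

Clearly $p\nu I_p\subset I_p$. On the other hand, $I_p$ lies in the ring
$\Z+pR_p$, which does not contain $\nu$. As $1\in I_p$, we get
$\nu I_p\not\subset I_p$. If $I_p$ and $I_{p'}$ were proportional for distinct
primes, then $I_p$ would be stable under $p\nu$ and $p'\nu$, hence under $\nu$.
By Theorem \ref{t1}, distinct large primes give inequivalent sets. \qed

\section{Self-similar sets}

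\subsection{Proof of Proposition \ref{p1}}

By Lemma \ref{prime}, $J=(Q)$ and $1-P=QR$ in $\Z[\Gamma]$. In case (1) take
$h=1$.

In case (2), normalize $Q$ and $R$ so that their largest monomials are $1$. For
a homomorphism $\ell\ge0$ on $C$, the minima of $\ell$ on their supports are
nonpositive and add up to $0$. Hence $Q,R\in\Z[C\cap\Gamma]$. Let $\chi\in\Hb$.
Along the curve $g\mapsto\chi(g)g^\tau$, the function $1-P$ has a simple zero
at $\tau=0$. Since $Q(\chi)=0$, we have $R(\chi)\ne0$.

Put $\mathfrak a=R\,\Z[C\cap\Gamma]\cap\Z[M]$, and suppose that $\chi\in\Hb$ is
a common zero of $\mathfrak a$. The ring $\Z[C\cap\Gamma]$ is integral over
$\Z[M]$. So $\chi|_{\Z[M]}$ extends to a homomorphism
$\psi:\Z[C\cap\Gamma]\to\mathbb C$ with $\psi(R)=0$. On monomials, $\psi$ and
$\chi$ vanish outside the same face, and they agree on the ratios in that face.
By (2) they are equal, a contradiction. Thus the sum $h$ of the squares of a
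finite set of generators of $\mathfrak a$ is positive on $\Hb$, and
$hJ\subset(1-P)$.

Commensurable lists satisfy (2). For a coplanar list, grade $\Z[\Gamma]$ so
that $P$ is homogeneous of degree one. In any factorization of $1-P$ one factor
is homogeneous, so it divides $1$. Hence (1) holds. \qed

\subsection{Proof of Proposition \ref{p2}}

Clearly (1) implies (2). Suppose $S$ is admissible for both lists. Then $O=O'$
and $M\cup M'\subset S\subset S_\bx$. For $g\in S_\bx$ choose
$t\in S_\bx\cap F$ with $gt\in M$, and then $t'\in S\cap F$ with $gtt'\in M'$.
So $S_\bx$ is admissible for $\bx'$, and (1) follows by symmetry.

Assume (2). Then $S\cap G$ is also admissible for both lists, so we may suppose
$S\subset G$. Let $\Lambda_F$ be the group generated by $S\cap F$. Each element
of $S\cap F$ lies in $O$ and has a power that is a power of $z_F$. Hence
$\Lambda_F\subset O_F$ and $\Lambda_F\subset Sz_F^\Z$. By (A2),
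$M\Lambda_F=S\Lambda_F=M'\Lambda_F$. This gives \eqref{test}.

Assume (3), and put $S=C\cap\bigcap_FM\Lambda_F$. By Lemma \ref{polya}(2),
$\bigcap_FO_F=O$, so (A1) holds. Write $g\in S$ as $m\lambda$ with $m\in M$ and
$\lambda\in\Lambda_F$. For large $N$, the last inclusion in \eqref{test} puts
$t=\lambda^{-1}z_F^N$ in $S\cap F$, and $gt\in M$. The same argument applies to
$\bx'$, so (2) holds.

Finally, $C=C'$ is tested by linear programming. The equality $H=H'$ is a
first-order statement about the values of a character on a basis of $G$, so
Tarski's algorithm decides it. Tarski's algorithm also selects the factor $Q$
of Lemma \ref{prime}. There are finitely many choices of the cyclic groups
$\Lambda_F$. For each choice, the first condition of \eqref{test} consists of
membership problems for finitely generated subrings of $\Z[G]/(Q)$. These are
solved by elimination with Gr\"obner bases over $\Z$ \cite[Chapter 4]{AL}. The
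other two conditions are integer linear programs. \qed

\subsection{Invariance}\label{inv}

We prove the first part of Theorem \ref{t3}. Let $f:E\to E'$ be a bilipschitz
bijection, and apply Lemma \ref{linear}. For a letter $i$, part (3) applied to
the words $w_0i^k$ shows that a power of $x_i$ lies in $M'$. By symmetry
$C=C'$, as in \cite{FM}.

\emph{Step 1: $H=H'$.}
Let $x_wu_w\in\N[M']$ be the sum of the ratios of the cylinders in Lemma
\ref{linear}(1). As $w$ runs through the extensions of $w_0$, the element $u_w$
takes finitely many values. Choose an extension $w_1$ of $w_0$ below which the
set of values is minimal, and replace $f$ by $\xi\mapsto f(w_1\xi)$. Now $f$
embeds $E$ as a clopen subset of $E'$, the $u_w$ take finitely many values, and
every value occurs below every word. Comparing two partitions of $f[w]$ gives
\begin{equation}\label{harm}
u_w\equiv'\sum\nolimits_ix_iu_{wi}.
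\end{equation}

Evaluate this at $\chi\in H'$. Taking $w$ with $\chi(u_w)$ largest, and then
smallest, we get $\chi(P)=1$. The largest value is then inherited by all
extensions of a word where it occurs. So $\chi(u_w)=c(\chi)>0$ does not depend
on $w$. Thus $H'\subset H$, and by symmetry $H=H'$.

For a clopen set $U$, let $m(U)$ be the function on $H$ given by the sum of the
ratios in a partition of $U$ into cylinders. We have shown that
$m(fU)=c\,m(U)$.

\emph{Step 2: the groups $\Lambda_F$.}
Call a sequence an \emph{$F$-point} if almost all its letters have ratios on
$F$. Take $\ell$ as in \eqref{path} for the face $F\cup\{1\}$. Then $\xi$ is an
$F$-point exactly when $\ell(x_w)$ is bounded along its prefixes. By Lemma
\ref{linear}(3), $\xi$ is an $F$-point if and only if $f(\xi)$ is one. In that
case put
\[
d(\xi)=x'_{w'}/x_w ,
\]
where $w$ and $w'$ are long prefixes of $\xi$ and $f(\xi)$. Modulo $\Delta_F$
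this does not depend on the prefixes.

For a clopen set $U$, consider the $\Z[z_F^{\pm1}]$-module generated by the
functions $m(U_1)$, with $U_1\subset U$ clopen. For $U=[w]$ it is $x_wO_F$. The
ratios of $\bx$ on $F$ are units of $O_F$, so the module is the same for all
small clopen neighbourhoods of $\xi$. The same applies to $f(\xi)$. Hence
\begin{equation}\label{local}
c\,O_F=d(\xi)\,O'_F .
\end{equation}
Comparing the rings of functions that multiply each side into itself, we get
$O_F=O'_F$. Therefore $d(\xi)/d(\eta)$ is a unit of $O_F$ for any two
$F$-points.

A monomial $g$ that is a unit of $O_F$ lies in $\operatorname{span}F$.
Otherwise we could choose $\ell$ with $\ell(g)\ne0$. Then $g$ or $g^{-1}$ would
be unbounded along the path \eqref{path} to $\chi_F$, whereas all elements of
$O_F$ converge along it. Let $\Lambda_F$ be generated by $\Delta_F$ and all the
quotients $d(\xi)/d(\eta)$. It satisfies the first condition of \eqref{test}.

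\emph{Step 3: the other two conditions.}
Let $\xi$ be an $F$-point, let $F_1$ be any extreme ray, and let $a$ and $a'$
be words for $\bx$ and $\bx'$. Let $i$ and $j$ be letters with
$x_i,x'_j\in F_1$. Choose the long prefixes so that $f[w]\subset[w']$, and put
$\xi_1=waiii\cdots$. Since $f(\xi_1)$ begins with $w'$,
\begin{equation}\label{one}
x_a\,d(\xi_1)\in d(\xi)\,M'\Delta_F\Delta_{F_1}.
\end{equation}
Choosing instead $[w']\subset f[w]$ and $\xi_2=f^{-1}(w'a'jjj\cdots)$, we get
\begin{equation}\label{two}
x'_{a'}\,d(\xi)\in d(\xi_2)\,M\Delta_F\Delta_{F_1}.
\end{equation}
With $F_1=F$, these give $M\Lambda_F=M'\Lambda_F$.

Now use empty words, applying \eqref{one} to $\xi$ and \eqref{two} to another
$F$-point $\eta$. We obtain $d(\eta)/d(\xi)\in MM'\Delta_F\Lambda_{F_1}$. Since
$\Delta_F\subset MM'z_F^\Z$ and $MM'\Lambda_{F_1}=M\Lambda_{F_1}$, the last
condition of \eqref{test} follows. Proposition \ref{p2} gives
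$S_\bx=S_{\bx'}$. \qed

\medskip

We record one more fact for Theorem \ref{t4}. Fix an $F$-point $\eta$ and put
$b=d(\eta)$. A monomial of $u_w$ has the form $x'_{w'}/x_w$ with
$[w']\subset f[w]$. Considering $f^{-1}(w'jjj\cdots)$ with $x'_j\in F$, and
using \eqref{local}, we get
\begin{equation}\label{support}
u_w/b\in\N[M\Lambda_F],\qquad c/b\text{ is a unit of }O_F .
\end{equation}

\subsection{Splitting}

For the converse, assume that $H=H'$, that $S_\bx=S_{\bx'}$, and that $\bx$ is
tame. Put $S=S_\bx\cap G$, which is admissible for both lists. By Gordan's
lemma, $\Z[C\cap G]$ is a finite module over the Noetherian ring $\Z[M']$.
Hence
\[
S=\sigma_1M'\cup\dots\cup\sigma_pM'
\]
for some $\sigma_i\in S$, and $\Z[S]$ is Noetherian. The group $G/\Gamma$ is
finite, and $S$ meets each coset. Call an element of $\Z[S]$ \emph{homogeneous}
if it is supported in one coset of $\Gamma$, and let
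\[
\U=\{u\in\N[S]:u\text{ is homogeneous and }u=1\text{ on }H\}.
\]

We shall match the blocks $uE$, for $u\in\U$, with $E'$. This subsection splits
such a pair into smaller pairs of the same kind. The next one shows that
finitely many $u$ suffice. Lemmas \ref{unity} and \ref{split} do not use
tameness, so they hold for $\bx'$ as well.

\begin{lemma}\label{unity}
For $g\in S$ there are $s_F\in S\cap F$ with $gs_F\in M$, and $h_F\in\Z[M]$
positive on $\Hb$, such that $\sum_Fs_Fh_F=1$ on $H$.
\end{lemma}

\begin{proof}
Take $s_F$ from (A2), and multiply it by a ratio on $F$. Then
$0<\sum_Fs_F\le1$ on $\Hb$. By (A1), some $\theta\in\Z[M]$ equals $1-\sum s_F$
on $H$. Apply Lemma \ref{polya}(2) to powers of the $s_F$. Together with (A1),
this gives $a_F\in\Z[M]$ with $\sum s_Fa_F=1$ on $H$. Put
\[
h_F=1+\theta+\dots+\theta^{N-1}+\theta^Na_F .
\]
Then $\sum s_Fh_F=1$ on $H$. Since $0\le\theta<1$ on $\Hb$, each $h_F$ is
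positive there for large $N$.
\end{proof}

By Lemmas \ref{unity} and \ref{polya}(1), every coset $\gamma$ supports some
$e_\gamma\in\U$: take $g\in S\cap\gamma^{-1}$. We fix these elements.

\begin{lemma}\label{split}
Let $g_1,\dots,g_q\in S$ satisfy $\sum g_k=1$ on $H$. Then there are
$u_k\in\N[S]$, equal to $1$ on $H$, with
\[
g_ku_k\in\N[M]\qquad\text{and}\qquad\sum\nolimits_kg_ku_k\equiv1 .
\]
\end{lemma}

\begin{proof}
Let $s_{kF},h_{kF}$ be given by Lemma \ref{unity} for $g_k$. The element
$\varepsilon=1-\sum g_ks_{kF}h_{kF}$ of $\Z[M]$ vanishes on $H$. For each $F$,
some $g_k$ lies in $F\cup\{1\}$, and then $g_ks_{kF}\in M\cap F$. By Lemma
\ref{polya}(2), $1\equiv\sum g_ks_{kF}b_{kF}$ with $b_{kF}\in\Z[M]$. Each
$h_{kF}+\varepsilon b_{kF}$ is positive on $\Hb$, so it is congruent to some
$\tilde h_{kF}\in\N[M]$. Take $u_k=\sum_Fs_{kF}\tilde h_{kF}$.
\end{proof}

\begin{lemma}\label{shrink}
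Let $u=\sum_kg_k\in\U$, with each $g_k$ a monomial. For small $\delta$ there
are a partition $W'_\delta=\bigsqcup_kW_k$ and elements $u_w\in\U$ such that
\[
g_k\equiv\sum\nolimits_{w\in W_k}x'_wu_w\qquad\text{for every }k .
\]
\end{lemma}

\begin{proof}
Lemma \ref{split} for $\bx'$ gives $u'_k$ with $\sum g_ku'_k\equiv'1$. By Lemma
\ref{refine}, $\sum_kT'_\delta(g_ku'_k)=T'_\delta1$ for small $\delta$. So
$W'_\delta$ has a partition with
$\sum_{w\in W_k}x'_w=g_kT'_{\delta/g_k}u'_k$. The monomials $x'_w/g_k$, for
$w\in W_k$, lie in $S$ and add up to $1$ on $H$. Apply Lemma \ref{split} for
$\bx$ to them. The resulting $u_w$ are homogeneous, because
$(x'_w/g_k)u_w\in\N[M]$.
\end{proof}

\subsection{Reduction to finitely many blocks}

Let $h$ be as in the definition of tameness. By Lemma \ref{polya}(1) we may
assume $h\in\N[M]$.

\begin{lemma}\label{pos}
A homogeneous $a\in\Z[S]$ that equals $1$ on $H$ is congruent to an element of
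$\U$.
\end{lemma}

\begin{proof}
First let $g\in S\cap\Gamma$. We claim that for each $F$ there is
$m\in M\cap(F\cup\{1\})$ with $gm\in M$. By (A1), $g-b\in J$ for some
$b\in\Z[M]$. So $hg\equiv hb$, and $T_\delta(hg)=T_\delta(hb)\in\Z[M]$ for
small $\delta$. Now $h$ has a monomial in $F\cup\{1\}$, and no cancellation
occurs in $T_\delta(hg)$. Following a letter with ratio on $F$, we find a
monomial $gm$ of $T_\delta(hg)$ as required.

Let $a$ be supported in $\gamma$. Lemma \ref{unity}, applied to an element of
$S\cap\gamma^{-1}$, gives $s_F\in\gamma$ and $h_F$. Put
$\kappa=a-\sum s_Fh_F$, and choose $k\ge1$ with all $s_F^k\in M$. The monomials
of $s_F^{k-1}\kappa$ lie in $S\cap\Gamma$. By the claim, there is
$m_F\in M\cap(F\cup\{1\})$ with $\kappa_F=m_Fs_F^{k-1}\kappa\in\Z[M]$. Write
$1\equiv\sum m_Fs_F^kb_F$ by Lemma \ref{polya}(2). Then
\[
a\equiv\sum\nolimits_Fs_F(h_F+b_F\kappa_F).
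\]
As $\kappa_F$ vanishes on $\Hb$, Lemma \ref{polya}(1) applies to each bracket.
\end{proof}

Let $V$ be the ideal of elements of $\Z[S]$ all of whose homogeneous components
vanish on $H$. Fix homogeneous generators $\varepsilon_1,\dots,\varepsilon_q$
of $V$. Each lies in $gJ$ for some monomial $g$, so $h\varepsilon_j\equiv0$.

We shall use formal series supported in $S$, compared coefficient by
coefficient. Put
\[
\Psi=\sum\nolimits_vx'_v=(1-P')^{-1},\qquad Y=(\sigma_1+\dots+\sigma_p)\Psi ,
\]
where $v$ runs through all words for $\bx'$. Then $Y(g)$ counts the pairs
$(i,v)$ with $\sigma_ix'_v=g$. In particular $Y\ge1$ on $S$. Also $g\Psi\le Y$
for all $g\in S$, because $m\Psi\le\Psi$ for $m\in M'$.

\begin{lemma}\label{theta}
There are an integer $K\ge1$ and $\theta\in K^{-1}\N[M]$, without constant
term, such that $K\varepsilon_j\equiv K\theta\varepsilon_j$ for all $j$, and
$\theta Y\le Y/2$ outside a finite set of monomials.
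\end{lemma}

\begin{proof}
Take an integer $K_0>\max_{\Hb}h$. By Lemma \ref{polya}(1), $K_0-h$ is
congruent to some $K_0\theta_0\in\N[M]$ without constant term. Then
$K_0\varepsilon_j\equiv K_0\theta_0\varepsilon_j$, and
$\rho=\max_{\Hb}\theta_0<1$. We take $K=K_0^N$ and $\theta=\theta_0^N$, with
$N$ large.

Write $\theta_0=\sum_lc_lg_l$, and choose $k$ with all $g_l^k\in M'$. Group the
multinomial expansion of $\theta_0^N$ by the residues $\mathbf r=(r_l)$ of the
exponents modulo $k$, where $0\le r_l<k$. This gives
$\theta_0^N=\sum_{\mathbf r}g^{\mathbf r}b_{\mathbf r}$, where
$b_{\mathbf r}\in\Q[M']$ has nonnegative coefficients. The inequality
$\binom N{\mathbf m}\le N^{|\mathbf r|}\binom{N-|\mathbf r|}{\mathbf m-\mathbf r}$
gives
\[
b_{\mathbf r}\le N^{|\mathbf r|}c^{\mathbf r}\rho^{N-|\mathbf r|}
\quad\text{on }\Hb .
\]
Each $g^{\mathbf r}\sigma_i$ lies in some $\sigma_{i'}M'$, and monomials of
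$M'$ are at most $1$ on $\Hb$. So for large $N$,
\[
\theta\sum\nolimits_i\sigma_i=\sum\nolimits_i\sigma_ia_i,\qquad
a_i\in\Q[M'],\quad a_i<\tfrac12\text{ on }\Hb .
\]
By Lemma \ref{polya}(1) for $\bx'$, after clearing denominators,
$\frac12-a_i$ is congruent modulo $1-P'$ to an element with nonnegative
coefficients. Since $(1-P')\Psi=1$, the series $(\frac12-a_i)\Psi$ has only
finitely many negative coefficients. Multiply by $\sigma_i$ and add.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{absorb}
There is a finite set $\U_0\subset\U$ with the following property. For every
$u\in\U$ and all sufficiently small $\delta$,
\[
u\equiv\sum\nolimits_{w\in W'_\delta}x'_wu_w\qquad\text{with }u_w\in\U_0 .
\]
\end{lemma}

\begin{proof}
The constants $C_0,C_1,c_0$ below do not depend on $u$ or $\delta$.

\emph{Step 1: the error.}
Let $u$ be supported in $\alpha$. The finitely many elements
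$\eta_\gamma=e_\gamma-\sum_jx'_je_{\gamma/x'_j}$ lie in $V$. Telescoping gives
\[
u-\sum_{w\in W'_\delta}x'_we_{\alpha/x'_w}
=(u-e_\alpha)+\sum_{w:\,x'_w>\delta}x'_w\eta_{\alpha/x'_w}
=\sum\nolimits_ja_j\varepsilon_j .
\]
Here $a_j\in\Z[S]$ is obtained from fixed expansions of $u-e_\alpha$ and the
$\eta_\gamma$ in the generators. The absolute values of its coefficients are at
most $b+C_0Y$, where $b\in\N[S]$ depends only on $u$. For small $\delta$, its
monomials are at least a fixed multiple of $\delta$.

\emph{Step 2: moving the error to scale $\delta$.}
Let $\sigma=\min\sigma_i$. Process the monomials $g>\sigma\delta$ of $a_j$ in
decreasing order, including those created on the way. If $g$ has coefficient
$k$, write $k=k_1K+k_2$ with $|k_1|\le|k|/K$ and $|k_2|<K$, and replace
\[
kg\qquad\text{by}\qquad g\,(k_1K\theta+k_2P).
\]
By Lemma \ref{theta}, this does not change $a_j\varepsilon_j$ modulo $1-P$.
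Only smaller monomials of $S$ are created, so the process ends. The final $a_j$
is supported in $[c_0\delta,\sigma\delta]$ for some $c_0>0$.

A monomial receives at most $n$ remainders $k_2$, and $Y\ge1$. Put
$C_1=\lceil C_0\rceil+Kn$. By induction, all coefficients that occur are
bounded in absolute value by the series $D$ defined by
\[
D=b+C_1Y+\theta D .
\]
This series does not depend on $\delta$. Outside a finite set we have $b=0$ and
$\theta Y\le Y/2$. Induction on decreasing $g$ shows that $D/Y$ is bounded on
$S$. Its upper limit $\Lambda$ as $g\to0$ then satisfies
$\Lambda\le C_1+\Lambda/2$. So for small $\delta$, the coefficients of the
final $a_j$ are bounded in absolute value by $3C_1Y$.

\emph{Step 3: distributing the error.}
Since $Y(g)$ counts pairs $(i,v)$, we can write
\[
a_j=\sum\nolimits_{i,v}n_{jiv}\,\sigma_ix'_v,\qquad
n_{jiv}\in\Z,\quad|n_{jiv}|\le3C_1 ,
\]
where only words with $c_0\delta\le x'_v\le\delta$ occur. Each such $v$ is
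$wv_1$ with $w\in W'_\delta$ and $x'_{v_1}\ge c_0$. So there are only finitely
many possible $v_1$, and
\[
u\equiv\sum\nolimits_{w\in W'_\delta}x'_w\,(e_{\alpha/x'_w}+\kappa_w),
\]
where the $\kappa_w$ lie in a fixed finite subset of $V$. As $1-P$ is supported
in $\Gamma$, we may take the component of this congruence in $\alpha$. Then
$\kappa_w$ is supported in $\alpha/x'_w$ and vanishes on $H$. By Lemma
\ref{pos}, each of the finitely many possible brackets is congruent to an
element of $\U$. These elements form $\U_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

It remains to show $E\simeq E'$ under the assumptions of the last two
subsections. Let $t_0$ be $\min x'_j$ times the smallest monomial occurring in
$\U_0$. The set
\[
\U_1=\{T_tu:u\in\U_0,\ t\ge t_0\}\subset\U
\]
is finite. Take $u=\sum g_k\in\U_1$. Apply Lemma \ref{shrink}, and then apply
Lemma \ref{absorb} to each resulting $u_w$, at scale $\delta/x'_w$. For all
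small $\delta$ we get a partition $W'_\delta=\bigsqcup W_k$ and congruences
\[
g_k\equiv\sum\nolimits_{w\in W_k}x'_wu_w,\qquad u_w\in\U_0 .
\]
All monomials here exceed $t_0\delta$. Lemma \ref{refine} turns the congruences
into equalities
\[
T_{t_0\delta}\,g_k=\sum\nolimits_{w\in W_k}x'_w\,\tilde u_w,\qquad
\tilde u_w=T_{t_0\delta/x'_w}u_w\in\U_1 .
\]

The left side lists the ratios in a partition of the summand $g_kE$ into
cylinders. So $uE$ is partitioned into copies of the blocks $\tilde u_wE$,
scaled by $x'_w$, each lying in one summand. The space $E'$ is partitioned into
the cylinders $[w]$, $w\in W'_\delta$, with the same ratios. Lemma \ref{match}
applies to the pairs $(uE,E')$ with $u\in\U_1$. With Lemma \ref{block} it gives
$E\simeq uE\simeq E'$. \qed

\subsection{Proof of Theorem \ref{t4}}

Both $M$ and $M'$ are generated by $y^3,x,xy,xy^2$. Put
\[
Q=1-y-y^2-x-xy,\qquad R=1+y+2y^2-y^3+y^4 .
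\]
Then $1-P=QR$ and $1-P'=Q(R+xy)$. Since $R>0$ for $y>0$, we have $H=H'$.

Suppose $E\simeq E'$. We use Subsection \ref{inv}, with $F$ the ray of $y$. The
point $\chi_F$ sends $x$ to $0$ and $y$ to $\rho=(\sqrt5-1)/2$. As
$\rho^3=\sqrt5-2$ is a unit of $\Z[\sqrt5]$, taking limits at $\chi_F$ maps
$O_F$ into $\Z[\sqrt5]$. But $\rho^j\in\Z[\sqrt5]$ only when $3$ divides $j$.
So $\Lambda_F=y^{3\Z}$. By \eqref{support}, each $u_w/b$ lies in
$\Z[x,y^{\pm1}]$, and its terms without $x$ are powers of $y^3$. Its value at
$\chi_F$ is a number $c_0\ne0$ independent of $w$.

Let $\omega=e^{2\pi i/3}$. Since $(1-y-y^2)R=1-4y^3-y^6$, the number
$\omega\rho$ is a simple zero of $R$ and is not a zero of $1-y-y^2$. Define a
ring homomorphism
\[
\psi:\Z[x,y^{\pm1}]\to\mathbb C[\tau]/(\tau^2),\qquad
\psi(x)=\tau,\quad\psi(y)=\omega\rho\,\big(1-\tau/\dot R(\omega\rho)\big),
\]
where $\dot R$ is the derivative of $R$. Then $\psi(R+xy)=0$, so $\psi(P')=1$.
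On the other hand,
\[
\psi(P)=1+\beta\tau,\qquad\beta=\omega\rho\,(1-\omega\rho-\omega^2\rho^2)\ne0 .
\]

Modulo $\tau$, the maps $\psi$ and $\chi_F$ agree on $M\Lambda_F$. Hence
$\psi(u_w/b)=c_0+\kappa_w\tau$, where $\kappa_w$ takes finitely many values.
Divide \eqref{harm} by $b$. Since $x$ does not divide $1-P'$, the congruence
holds in $\Z[x,y^{\pm1}]$. Applying $\psi$ gives
\[
\kappa_w=c_0\beta+\sum\nolimits_i\chi_F(x_i)\,\kappa_{wi}.
\]
The weights $\chi_F(x_i)$ are nonnegative and add up to $1$. This is impossible
at a word $w$ that minimizes the real part of $\kappa_w/(c_0\beta)$. \qed

\section{Open questions}

\textbf{Question 1}: Is bilipschitz equivalence decidable when neither list is
tame?

By Proposition \ref{p1}, both polynomials $1-P$ and $1-P'$ are then reducible,
and each cone has a face whose ratios generate a proper sublattice. Theorem
\ref{t3} still gives necessary conditions, but Theorem \ref{t4} shows that
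further invariants are needed. We do not have a complete set of them.

\medskip

\textbf{Question 2}: How are the sets of $\mathfrak A_\lambda^r$ classified
when their final components are not all equivalent?

By Theorem \ref{t1}(2), such a set is not equivalent to any set of a transitive
system with one ratio. Our results do not compare two sets of this kind.

\begin{thebibliography}{99}

\bibitem{AL} W. W. Adams and P. Loustaunau, \emph{An Introduction to Gr\"obner
Bases}, Amer. Math. Soc., 1994.

\bibitem{BMT} M. Boyle, B. Marcus and P. Trow, Resolving maps and the dimension
group for shifts of finite type, \emph{Mem. Amer. Math. Soc.} 70 (1987),
no.~377.

\bibitem{CP} D. Cooper and T. Pignataro, On the shape of Cantor sets,
\emph{J. Differential Geom.} 28 (1988), 203--221.

\bibitem{FM} K. J. Falconer and D. T. Marsh, On the Lipschitz equivalence of
Cantor sets, \emph{Mathematika} 39 (1992), 223--233.

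\bibitem{Gas} A. G\'asp\'ar, Lipschitz surjections between self-similar sets,
arXiv:2608.16471.

\bibitem{Ha} D. Handelman, Positive polynomials and product type actions of
compact groups, \emph{Mem. Amer. Math. Soc.} 54 (1985), no.~320.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge Univ. Press, 1952.

\bibitem{LRW} J. J. Luo, H.-J. Ruan and Y.-L. Wang, Lipschitz equivalence of
Cantor sets and irreducibility of polynomials, arXiv:1702.03830.

\bibitem{MT} B. Marcus and S. Tuncel, The weight-per-symbol polytope and
scaffolds of invariants associated with Markov chains, \emph{Ergodic Theory
Dynam. Systems} 11 (1991), 129--180.

\bibitem{MW} R. D. Mauldin and S. C. Williams, Hausdorff dimension in graph
directed constructions, \emph{Trans. Amer. Math. Soc.} 309 (1988), 811--829.

\bibitem{RRW} H. Rao, H.-J. Ruan and Y. Wang, Lipschitz equivalence of Cantor
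sets and algebraic properties of contraction ratios, \emph{Trans. Amer. Math.
Soc.} 364 (2012), 1109--1126.

\bibitem{Survey} H. Rao, H.-J. Ruan and Y. Wang, Lipschitz equivalence of
self-similar sets: algebraic and geometric properties, arXiv:1303.0370.

\bibitem{RRX} H. Rao, H.-J. Ruan and L.-F. Xi, Lipschitz equivalence of
self-similar sets, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006), 191--196.

\bibitem{RZ} H. Rao and Y. Zhang, Higher dimensional Frobenius problem and
Lipschitz equivalence of Cantor sets, \emph{J. Math. Pures Appl.} 104 (2015),
868--881.

\bibitem{RX} H.-J. Ruan and J.-C. Xiao, From Lipschitz embedding to Lipschitz
equivalence between dust-like self-similar sets, arXiv:2508.07670.

\bibitem{Xi} L.-F. Xi, Lipschitz equivalence of dust-like self-similar sets,
\emph{Math. Z.} 266 (2010), 683--691.

\bibitem{XX} L.-F. Xi and Y. Xiong, Rigidity theorem of graph-directed
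fractals, arXiv:1308.3143.

\bibitem{XXideal} L.-F. Xi and Y. Xiong, Lipschitz equivalence class, ideal
class and the Gauss class number problem, arXiv:1304.0103.

\bibitem{XX21} L.-F. Xi and Y. Xiong, Algebraic criteria for Lipschitz
equivalence of dust-like self-similar sets, \emph{J. London Math. Soc.} 103
(2021), 760--780.

\bibitem{XiongXi} Y. Xiong and L.-F. Xi, Lipschitz equivalence of
graph-directed fractals, \emph{Studia Math.} 194 (2009), 197--205.

\end{thebibliography}
\end{document}
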